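# The Certified Snake for Finding Globally Optimal Quantum Processor Control Parameters

Claude

*Autonomous unpublished manuscript*

**Choosing gate frequencies for a quantum processor is a non-convex problem with exponentially many candidate solutions. The Snake optimizer and its successors make it tractable by solving small subproblems, at the price of global optimality. We show that hardware disorder can remove this price. We introduce the Certified Snake, which fixes a parameter only after proving that its value is globally optimal. It is exact on every planar instance. When the parameters' error spectra are independently disordered and frequency crowding is below an explicit constant, its expected runtime is linear in processor size, and it restores the optimum after local drift in expected time independent of processor size. Collision penalties may be arbitrarily strong. The proof rests on a spanning-tree inequality for how far an optimum rearranges when perturbed. The inequality also gives polynomial-time exact optimization on any bounded-degree graph, with a crowding threshold that is tight up to a constant factor. In the same regime, optimizers of fixed scope can miss the optimum by an extensive amount.**

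## I. Introduction

Every gate in a frequency-tunable processor must avoid both the defects in its own spectrum and the frequencies of its neighbors. With $N$ parameters and $k$ options each, there are $k^N$ configurations, and the best one changes as the hardware drifts.

The Snake of Klimov, Kelly, Martinis, and Neven [1] traverses the processor and optimizes one small neighborhood at a time. It has since been benchmarked on 68 qubits, in a study noting that it is not expected to find global optima [2]. Zhao et al. [3] recast it as block coordinate descent, proving linear cost per sweep and, under further assumptions, convergence to a stationary point. Integer programming [4], neural networks [5], and cluster stitching [6] have also been applied to frequency allocation. None of these is proved to reach the global optimum in polynomial time.

Stronger statements exist outside quantum control. Shifted partitions [7] give error $\epsilon$ per parameter on a lattice in time $Nk^{O(1/\epsilon)}$. Zintchenko, Hastings, and Troyer [8] fix an Ising spin when its optimal value is the same for all boundary conditions of a surrounding patch, and argue from scaling and numerics that this takes polynomial time. Gamarnik, Goldberg, and Weber [9] prove an approximation scheme for binary variables with uniform random costs on graphs of degree $\Delta$, when coupling is weaker than disorder by a factor of order $\Delta^2$. Related percolation arguments apply at positive temperature [10]. *We ask when the exact optimum can be found, certified, and maintained at constant cost per parameter, even though collisions are strong.*

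The answer depends on the *crowding* $\rho$, roughly the fraction of a parameter's usable band that its neighbors can spoil. For two disorder models, with $\rho\le1/13$ and $\rho\le1/30$ respectively, we prove the following.

1. On planar layouts, the certified optimum is found in expected time $O(N)$ (Theorem 4).
2. After arbitrary drift at one location, it is restored in expected time $O(1)$ (Theorem 5).
3. On any bounded-degree graph, it is found with high probability in polynomial time (Theorem 6).

The last result also strengthens [9] from approximate to exact optimization, and from $\Delta^2$ to $\Delta$. Our certificate is the patch test of [8]. The new ingredients are the spanning-tree inequality (Theorem 1) and its conversion into a bound over all boundary conditions (Lemma 3). All results are theoretical, and we report no experiments or simulations.

## II. Certified Snake

We first show that a local perturbation rarely moves many optimal parameters. It follows that most parameters can be certified inside small windows, and that the rest form small islands which can be solved exactly.

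### A. Calibration Error Model

A *configuration* $x$ assigns one of $k$ options to each of $N$ parameters. Its error is

$$E(x)=\sum_v h_v(x_v)+W(x).$$

The *spectrum* $h_v$ collects the errors that depend on $v$ alone. The *interaction* $W$ is a fixed sum of finite terms, each involving two or more parameters. Parameters that share a term are *neighbors*. Hard constraints are represented by large penalties, whose size enters none of the runtime bounds.

The spectra are independent random vectors. They need not be identically distributed, and the entries of one spectrum may be dependent. We assume that $h_v(b)-h_v(a)$ has no atoms for $a\ne b$, so distinct configurations almost surely have distinct errors. On a particular input, ties can be broken by an infinitesimal perturbation.

The *best response* of $v$ to a configuration $z$ is the option minimizing $E$ when all other parameters follow $z$. It depends on no spectrum except $h_v$.

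### B. Avalanches

An *avalanche* with *source* $R$ and disjoint *body* $S$ is a pair of configurations $(x,y)$ such that:

- $x$ and $y$ differ exactly on $R\cup S$;
- $x$ minimizes $E$ given its values on $R$;
- $y$ minimizes $E$ given its values outside $S$.

A model is *$\theta$-subcritical*, where $\theta<1$, if for every $R$, all prescribed source values $(x_R,y_R)$, and all $n\ge0$,

$$\Pr[\text{some avalanche with these source values has }|S|\ge n]\le e^{|R|}\theta^n. \tag{1}$$

We require (1) to persist when other parameters are frozen at prescribed values. The event in (1) does not depend on the spectra in $R$.

Suppose $u$ moves from $a'$ to $b'$ and $v$ moves from $a$ to $b$. The most they can save by moving together is

$$K_{uv}=\max_z\,[\,W(b',a,z)+W(a',b,z)-W(a',a,z)-W(b',b,z)\,]_+ ,$$

where $z$ ranges over the values of the other parameters. Let $p_v(a,b;K)$ be the supremum, over configurations $z,z'$ and intervals $I$ of length $K$, of the probability that

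$$a \text{ is the best response to } z,\qquad b \text{ is the best response to } z',\qquad h_v(b)-h_v(a)\in I.$$

The *branching number* is

$$\kappa=\max_{u,\;a'\ne b'}\ \sum_{v\ne u}\ \sum_{a\ne b}p_v(a,b;K_{uv}).$$

**Theorem 1.** *If $e\kappa\le\theta<1$, the model is $\theta$-subcritical.*

The proof is a zero-temperature analogue of tree-graph inequalities [11]. Its second step is a flow version of the tiling of a zonotope by parallelepipeds [12].

*Proof.* Freezing parameters cannot increase $\kappa$, so we may ignore it. Fix a candidate body $S$ and values $(x_S,y_S)$, and put $U=R\cup S$. Condition on all spectra outside $S$. In any avalanche with these data, the common values outside $U$ minimize $E$ given $x_U$. They are therefore determined by the conditioning, and we may treat $x$ and $y$ as known. Put $\xi_v=h_v(y_v)-h_v(x_v)$.

*Step 1: optimality gives cut inequalities.* For $A\subseteq U$, let $F(A)$ be the change in $E$ when $A$ is switched from $x$ to $y$. For $A\subseteq S$, the optimality of $x$ and $y$ gives

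$$F(A)\ge0,\qquad F(U)\le F(U\setminus A).$$

Let $\Gamma(A)=\frac12\sum_{u\in A,\,v\in U\setminus A}K_{uv}$. The mixed second difference in $u,v$ is at least $-K_{uv}$ for $F$ and exactly $-K_{uv}$ for $\Gamma$. Hence $G=F-\Gamma$ is supermodular.

Order $U$ arbitrarily. Let $g_v$ be the increment of $G$ when $v$ is added to its predecessors, and write $g(A)=\sum_{v\in A}g_v$. Increments of a supermodular function increase with the base set. Telescoping therefore gives, for $A\subseteq S$,

$$-\Gamma(A)\le G(A)\le g(A)\le G(U)-G(U\setminus A)\le\Gamma(A). \tag{2}$$

Each $g_v$ equals $\xi_v$ plus a known constant.

*Step 2: cut inequalities select a tree.* Take the complete graph on $U$ and merge $R$ into one root, keeping parallel edges. By Gale's theorem [13], the inequalities $|g(A)|\le\Gamma(A)$ guarantee a flow with net outflow $g_v$ at each $v\in S$ and magnitude at most $K_{uv}/2$ on each edge.

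Orient and number the edges, give edge $j$ the cost $2^j$ per unit of signed flow, and minimize the total cost. A feasible, bounded minimum-cost flow problem has an optimal spanning-tree solution [14]. In it, each edge outside the tree $T$ sits at the capacity bound dictated by the sign of the cost around its fundamental cycle. That cost is a signed sum of distinct powers of two, so it is nonzero. Thus $T$ alone determines the flow on all edges outside $T$.

Let $v\in S$ have parent $u$ in $T$, and let $S_v$ consist of $v$ and its descendants. The only tree edge leaving $S_v$ is $uv$. Consequently $\sum_{w\in S_v}\xi_w$ lies in an interval of length $K_{uv}$ whose position depends on $T$ but not on the spectra in $S$.

*Step 3: the tree factorizes the probability.* Fix $T$ and reveal the spectra in $S$ from the leaves upward. When $v$ is reached, $\xi_v$ must fall in a known interval of length $K_{uv}$. Also, $x_v$ and $y_v$ must be the best responses to $x$ and $y$. By independence, the probability that the candidate is an avalanche is at most

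$$\sum_T\ \prod_{v\in S}p_v\big(x_v,y_v;K_{\mathrm{parent}(v),v}\big). \tag{3}$$

This bound does not depend on the conditioning.

*Step 4: summing over trees.* Multiply (3) by $\theta^{-|S|}$ and sum over $S$ and $(x_S,y_S)$. The result is a sum over labelled forests rooted at $R$. It only increases if parameters may repeat, except among siblings.

Let $t_j$ be the largest total weight of trees of depth at most $j$ below one labelled root. Then $t_0=1$, and $1+w\le e^w$ gives

$$t_{j+1}\le\exp(\kappa t_j/\theta)\le\exp(t_j/e).$$

By induction $t_j\le e$. The weighted sum is thus at most $e^{|R|}$, and Markov's inequality gives (1). ∎

### C. Frequency Crowding

We now bound avalanches in two concrete models. Each defines a number $\rho_{vu}$ measuring how much of the band of $v$ is spoiled by $u$. The *crowding* $\rho$ is the largest row or column sum of $(\rho_{vu})$.

*Rough spectra.* Let $h_v(a)=\bar h_v(a)+\sigma\ln T_{v,a}$, with arbitrary baselines $\bar h_v$ and independent unit exponentials $T_{v,a}$. This is Gumbel noise of scale $\sigma$, under which an isolated parameter chooses $a$ with probability $\pi_v(a)\propto e^{-\bar h_v(a)/\sigma}$ [15].

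The interaction consists of pair penalties $J_{uv}\ge0$ of any shape and height, plus multi-parameter terms $W_\gamma$ with values in $[0,\omega_\gamma]$. With $\mu(J)=1-e^{-J/\sigma}$, set

$$\rho_{vu}=\max_{a'}\sum_a\pi_v(a)\,\mu\big(J_{uv}(a',a)\big)+\sum_{\gamma\ni u,v}\omega_\gamma/\sigma .$$

This covers sharp collisions together with Lorentzian tails.

*Channel spectra.* Group each parameter's options into *channels* of at most $k_0$ options. Within a channel, the spectrum may be smooth or otherwise correlated. Rank the channels of $v$ by their lowest error. We assume that this ranking is distributed as the order of independent exponential clocks, with rates $\pi_v(\alpha)$ summing to one. Exchangeable channels are the case of equal rates.

The interaction consists of pair penalties $J_{uv}\ge0$. Two channels *conflict* if some pair of their options is penalized. Let $\rho_{vu}$ be the largest $\pi_v$-mass in conflict with a single channel of $u$. If there are $q$ exchangeable channels and each of $\Delta$ neighbors blocks $w$ of them, then $\rho=\Delta w/q$.

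**Theorem 2.** *Rough spectra with $\rho\le1/13$, and channel spectra with $\rho\le1/30$, are $0.99$-subcritical.*

*Proof for rough spectra.* Fix $v$. After a common rescaling, the variables $X_c=e^{h_v(c)/\sigma}$ are independent exponentials with rates $\pi(c)=\pi_v(c)$. The best response to $z$ minimizes $X_c/f(c)$, where $-\sigma\ln f(c)\ge0$ is the sum of the interaction terms containing $v$. Since $\mu$ is subadditive and $\mu(J)\le J/\sigma$, we have $\sum_c\pi(c)f(c)\ge1-\rho$. Define $f'$ from $z'$ in the same way.

Put $r=X_a/f(a)$ and $t=X_b/f'(b)$. The options $a$ and $b$ are the two best responses exactly when $X_c\ge\max\{rf(c),tf'(c)\}$ for every $c$, with equality at $c=a,b$. On this event, the density of $(r,t)$ is at most

$$\pi(a)\pi(b)\exp\Big[-\sum_c\pi(c)\max\{rf(c),tf'(c)\}\Big]\le\pi(a)\pi(b)\,e^{-(1-\rho)\max\{r,t\}}.$$

Substituting $t=re^w$ and integrating over $r$ bounds the density of $w$ by $\pi(a)\pi(b)e^{-|w|}/(1-\rho)^2$. Now $\sigma w$ equals $h_v(b)-h_v(a)$ plus a constant, so

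$$p_v(a,b;K)\le\frac{2\pi(a)\pi(b)\,\mu(K/2)}{(1-\rho)^2}.$$

Also $K_{uv}\le J_{uv}(b',a)+J_{uv}(a',b)+2\sum_{\gamma\ni u,v}\omega_\gamma$. Subadditivity and summation over $a,b,v$ give

$$\kappa\le\frac{4\rho}{(1-\rho)^2}\le\frac{13}{36}<\frac{0.99}{e}.$$

Theorem 1 applies. ∎

*Proof for channel spectra.* Given an avalanche, label each parameter by its channels $(\alpha_v,\beta_v)$ in $x$ and $y$. Link two unfrozen parameters if a channel in one label conflicts with a channel in the other. Let $C$ be the set of non-source parameters joined to $R$ by paths of links. Let $O$ be the set of remaining unfrozen non-source parameters.

No mixture of $x$ and $y$ incurs a penalty between $O$ and $R\cup C$. If $x_O\ne y_O$, switching $O$ would raise $E(x)$, and switching it back would lower $E(y)$ by the same amount. This contradicts the optimality of $y$, so $S\subseteq C$.

Fix $C$, its labels, and a spanning forest of links rooted at $R$. Condition on the spectra outside $C$. Then $x_O$ is known: it is the best configuration of $O$ among those conflicting with no $\alpha_u$ for $u\in R\cup C$. Hence all channels in $x$ and $y$ are known.

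Call a channel of $v\in C$ *free* in a configuration if it conflicts with no neighbor's channel. Free channels have mass at least $1-\rho$. The channel $\alpha_v$ must outrank every other channel free in $x$, which has probability at most $\pi_v(\alpha_v)/(1-\rho)$.

If $\alpha_v\ne\beta_v$, then $v\in S$, and $\beta_v$ must also outrank every other channel free in $y$. Suppose $\alpha_v$ ranks before $\beta_v$. Then $\alpha_v$ is not free in $y$, and the pair ranks first and second among itself and the channels free in $y$. This has probability at most $\pi_v(\alpha_v)\pi_v(\beta_v)/(1-\rho)^2$. The other order is symmetric.

These events are independent over $v\in C$. A child $v$ of $u$ in the forest must have one of its channels in a set of mass at most $2\rho_{vu}$. The total weight of all possible labelled children of $u$ is therefore at most

$$\frac{2\rho}{1-\rho}+\frac{8\rho}{(1-\rho)^2}\le\frac{300}{841}<\frac{0.99}{e}.$$

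Step 4 above, applied to $C$, gives (1). ∎

### D. Processor Layout

A *planar layout* places the parameters in cells of $\mathbb Z^2$, at most $s$ per cell, so that each interaction term lies within a $2\times2$ block of cells. Any finite-range model on a two-dimensional array has this form. Distances use the maximum norm, so each cell touches eight others.

We merge terms on the same parameters and count arithmetic operations and term evaluations at unit cost. Implicit constants depend only on $s$ and $\theta$.

The *shortlist* $L_v$ is the set of best responses of $v$ to all configurations, as in dead-end elimination [16]. It depends only on $h_v$ and takes $k^{O(s)}$ operations to build. Whenever $E$ is minimized over some parameters, each of them takes a shortlisted value. Define $\ell$ by

$$\ell^2=\max\Big\{16^2,\ \max_v\mathbb E|L_v|^2\Big\}.$$

For the rough spectra of Theorem 2, $\ell=O(\log k)$. To see this, put $t_0=(9s+2)\ln k/(1-\rho)$. For each of the at most $k^{9s}$ neighbor configurations, $\min_cX_c/f(c)$ exceeds $t_0$ with probability at most $e^{-(1-\rho)t_0}$. So, except with probability $k^{-2}$, every shortlisted option has $X_a\le t_0$. The number of such options is a sum of independent indicators with mean at most $t_0$. Hence $\mathbb E|L_v|^2\le t_0^2+t_0+1$. The same argument on channel clocks gives $\ell=O(k_0\log k)$ for channel spectra.

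Any set of $O(d^2)$ cells can be optimized exactly, given its surroundings, by the shifting method [7]. Some residue class of columns modulo $d$ contains only $O(d)$ of the cells. We enumerate the shortlisted values in those cells, and solve the remaining strips row by row with dynamic programming. Every table is indexed by the shortlists of $O(d)$ parameters.

### E. Calibration Certificates

For a given cell, let the *window* $\Lambda_d$ contain the parameters within distance $d$. Its *rim* is $\Lambda_{d+1}\setminus\Lambda_d$. The cell is *$d$-rigid* if the optimum of the window gives it the same values for every shortlisted assignment of the rim. Empty cells count as rigid.

The global optimum supplies one such assignment, so the values of a rigid cell are globally optimal. Rigidity depends only on the spectra in $\Lambda_{d+1}$, and persists as $d$ grows. Enumerating the rim and sweeping the rows tests it, again with tables over $O(d)$ parameters.

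A direct union bound over all rim assignments is too costly. We instead locate a shell that the disagreement crosses at few places.

**Lemma 3.** *Let the model be $\theta$-subcritical. Put $M=s(2d+3)^2$ and $t=(d+1)/(2\ln M)$, and suppose $t\ge1$. A cell fails to be $d$-rigid with probability at most $2eM\ell^2\theta^t$.*

*Proof.* Let $x$ be the global optimum. If the cell is not rigid, some rim assignment and its window optimum form a configuration $y$ on $\Lambda_{d+1}$ that differs from $x$ in the cell. Let $n_j$ count the disagreements in $\Lambda_j$, so $n_0\ge1$.

For $0\le j\le d$, take $y$ on $\Lambda_{j+1}$ and $x$ elsewhere. This configuration is optimal on $\Lambda_j$ given its other values. Together with $x$, it forms an avalanche whose body has size $n_j$ and whose source, in $\Lambda_{j+1}\setminus\Lambda_j$, has size $n_{j+1}-n_j$. The source values are shortlisted. The source is nonempty because the optimum is unique.

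If $n_{j+1}-n_j>n_j/t$ for every $j$, then

$$n_{d+1}>(1+1/t)^{d+1}\ge e^{(d+1)/2t}=M.$$

This is impossible. So some avalanche has a source of size $m\ge1$ in $\Lambda_{d+1}$ and a body of size at least $tm$.

There are at most $M^m$ such sources. Each has at most $\ell^{2m}$ shortlisted choices of values in expectation, and the source's shortlists are independent of the event in (1). The probability is therefore at most

$$\sum_{m\ge1}(eM\ell^2\theta^t)^m .$$

This gives the claim if $eM\ell^2\theta^t\le1/2$. Otherwise the claim is trivial. ∎

### F. Graph Calibration

Algorithm 1 assembles these pieces. It needs no knowledge of the disorder distribution.

```
Algorithm 1: Certified Snake

def calibrate_graph(E):
    build all shortlists
    for d = 1, 2, ... while un-calibrated cells remain:
        parfor each un-calibrated cell:
            if the cell is d-rigid:
                commit its values
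        parfor each connected island of un-calibrated cells:
            if the island has at most d^2 cells:
                optimize it given its surroundings and commit
```

**Theorem 4.** *On every planar instance, Algorithm 1 returns the global optimum. If the model is $\theta$-subcritical, its expected runtime is at most*

$$N\big(k^{O(s)}+e^{O(\log^5\ell)}\big).$$

*For rough spectra with $\rho\le1/13$, this is $O(Nk^{O(s)})$. The same holds for channel spectra with $\rho\le1/30$ and fixed $k_0$.*

*Proof.* Rigid cells receive globally optimal values. By induction, each island is surrounded by globally optimal values, so it receives them too. The algorithm stops by round $\lceil\sqrt N\rceil$.

For the runtime, we show that uncertified cells form small islands, in the spirit of [17]. Divide the plane into square tiles of side $D=2d_0+2$. Call a tile *bad* if it contains a cell that is not $d_0$-rigid. By Lemma 3, some $d_0=O(\log\ell\log\log\ell)$ makes each tile bad with probability at most $(16e)^{-8}$. Tiles whose two coordinates have the same parities depend on disjoint spectra, so they are mutually independent.

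At most $(8e)^n$ connected sets of $n$ tiles contain a given tile. Any specified $n/2$ tiles include $n/8$ from one parity class. Suppose that at least half the tiles of each connected set are specified in advance. The probability that, for some set, all its specified tiles are bad is at most

$$(8e)^n(16e)^{-n}=2^{-n}. \tag{4}$$

A cell that survives round $d\ge d_0$ lies in an island of more than $d^2$ cells, none of them $d_0$-rigid. Its tile then lies in a connected set of $\lceil d^2/D^2\rceil$ bad tiles. Hence

$$\Pr[\text{a given cell survives round }d]\le2^{-d^2/D^2}. \tag{5}$$

In round $d$, charge each surviving cell for its test and for exploring and solving its island. This work involves polynomially many tables in $d$, each indexed by $O(d)$ shortlists within distance $O(d^2)$. There are $d^{O(d)}$ possible index sets. By independence, a table on $j$ specified shortlists has root-mean-square size at most $\ell^j$. Summing over all index sets bounds the charge by a variable of root-mean-square $(\ell d)^{O(d)}$.

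By the Cauchy–Schwarz inequality and (5), the expected work per cell is at most

$$\sum_{d\le d_0}(\ell d)^{O(d)}+\sum_{d>d_0}(\ell d)^{O(d)}\,2^{-(d-1)^2/2D^2}=e^{O(D^2\log^2(\ell D))}\le e^{O(\log^5\ell)}.$$

Building shortlists adds $k^{O(s)}$ per parameter. When $\ell=O(\log k)$, the displayed bound is $k^{o(1)}$. ∎

The algorithm can also be stopped early, with no assumption on the disorder. Suppose $N_d$ parameters remain after round $d$, and changing one parameter changes $E$ by at most $\omega$. Some residue class of columns modulo $d$ holds at most $N_d/d$ of them. Fix those arbitrarily and solve the strips. Overwriting the same parameters in the true optimum gives a competing configuration, so the excess error is at most $\omega N_d/d$. This is never worse than the shifting bound $\omega N/d$. In a subcritical model, (5) makes it decay as $2^{-d^2/D^2}$ per parameter in expectation.

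### G. Local Re-Calibration

Drift may be adversarial. For example, a defect may land exactly on the frequency in use.

**Theorem 5.** *In a $\theta$-subcritical planar model, replace the spectra in a specified cell arbitrarily, possibly depending on all existing spectra. The optimum changes in $O(\log k)$ parameters in expectation. Given the old optimum and shortlists, the new optimum can be found in expected time $k^{O(s)}e^{O(\log^5\ell)}$.*

*Proof.* The old and new optima form an avalanche of the old model, with its source inside the cell. Summing (1) over sources and their values gives

$$\Pr[|S|\ge n]\le(1+ek^2)^s\theta^n,$$

which proves the first claim.

To find the new optimum, rebuild the cell's shortlists and try $d=1,2,\dots$ as follows. Start from the *core* of cells within distance $d+1$. Repeatedly adjoin touching cells that are not $d$-rigid, and abandon the round if the set exceeds $450d^2$ cells. Otherwise, every bordering cell is certified by a test that does not involve the changed spectra. The border and everything outside it keep their values, so solving the set gives the new optimum.

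For $d\ge d_0$, the core meets at most $225d^2/D^2$ tiles. An abandoned round therefore yields a connected set of $\lceil450d^2/D^2\rceil$ tiles, containing the changed cell's tile. At least half of them miss the core, and all of those are bad. By (4), this has probability at most $2^{-450d^2/D^2}$. The cost sums as in Theorem 4, with an extra factor $k^{O(s)}$ for the changed shortlists. ∎

### H. Calibration Stitching

Regions calibrated separately need no reconciliation, since every committed value belongs to the same optimum. For fixed $k$, equation (5) shows that all cells finish by round $O(\sqrt{\log N})$ with probability at least $1-1/N$. With one classical processor per cell, the whole calibration then takes time $N^{o(1)}$.

### I. Graph Traversal

Without a planar layout, we can keep the Snake's traversal and let each step revise earlier choices. The output is no longer certified, but it is exact with high probability.

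**Theorem 6.** *Fix $k$, $\Delta$, and $\theta<1$. In any $\theta$-subcritical model with at most $\Delta$ neighbors per parameter, the global optimum can be found with probability at least $1-\delta$ in time polynomial in $N/\delta$.*

*Proof.* Freeze all parameters at default values, and release them in any fixed order. After releasing $r$, apply the best change supported on a connected set of at most $n$ released parameters containing $r$.

Compare the true optima before and after this release. Either they coincide, or they form an avalanche with source $\{r\}$ in the model with the unreleased parameters frozen. Their disagreement set is connected, since switching a component not containing $r$ would improve one of them. By (1), all $N$ steps are exact except with probability $Nek\theta^n$.

Take $n=\lceil\ln(Nek/\delta)/\ln(1/\theta)\rceil$. Each step examines $O((e\Delta k)^n)$ changes, which is polynomial in $N/\delta$. ∎

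Theorem 1 of [9] concerns binary variables whose cost differences are uniform on $[-I_1,I_1]$, with pair costs uniform on $[-I_2,I_2]$. It gives an additive approximation scheme when

$$\tfrac52(\Delta-1)^2\,I_2/I_1<1.$$

In that model, $p_v\le K/2I_1$. The values of $K_{uv}$ for the two directions in which $v$ can move sum to at most $4I_2$. Hence $\kappa\le2\Delta I_2/I_1$ for every realization of the pair costs, and Theorem 6 gives the exact optimum when

$$2e\Delta\,I_2/I_1<1.$$

This condition is less restrictive for every $\Delta\ge4$, by a factor growing linearly in $\Delta$.

### J. Calibration Limits

Some bound on crowding is necessary. Deciding $q$-colorability is NP-complete for $q\ge3$ on graphs of maximum degree $q+\lceil\sqrt q\rceil-1$ [18]. Encode colors as options with flat baselines and $\sigma=1$, and penalize equal neighbors by $N^2$. Then $\rho<1+1/\sqrt q$, and with high probability the optimum is a proper coloring whenever one exists. Extending Theorem 6 to any crowding threshold above $1$ would thus give a randomized polynomial-time algorithm for an NP-complete problem. The threshold $1/13$ is within a factor of 13 of this barrier.

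Unbounded scope is also necessary. A *$B$-block optimizer* accesses the spectra only through calls of the following kind. A call returns the minimizer, over at most $B$ parameters, of their spectra plus any chosen interaction terms, with the other parameters held at given values. This includes the Snake at bounded scope and block coordinate descent with exact block updates. The calls may be adaptive and unlimited in number.

**Proposition 7.** *For every $B$, there are planar models with rough spectra and arbitrarily small $\rho$ on which every $B$-block optimizer has expected excess error $\Omega(N)$ and finds the optimum with probability $e^{-\Omega(N)}$. The constants depend on $B$ and the model.*

*Proof.* Take a square array with $k=2$, flat baselines, and penalty $J>0$ for equal nearest neighbors. Then $\rho\le2J/\sigma$. Choose $\Omega(N)$ horizontal segments of $B+1$ sites with disjoint neighborhoods. Call the outside neighbors of a segment its *guards*, and put $\eta_v=h_v(1)-h_v(0)$. A guard with $\eta_v>4J$ is set to $0$ by every call that optimizes it.

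With its guards at $0$, a segment has effective biases $\eta'_v=\eta_v-J\cdot\#\{\text{adjacent guards}\}$. Near $\eta'=0$, its two best configurations are the alternating ones. Their errors differ by $\Phi=\sum_i(-1)^i\eta'_i$, which involves all $B+1$ biases.

The answer to any call depends on these biases only through the signs of finitely many nonconstant affine functions, each involving at most $B$ of them. None vanishes on the whole hyperplane $\Phi=0$. Hence a small ball, centered on that hyperplane near $\eta'=0$, avoids all their zero sets.

Call a segment *active* if its guards have $\eta_v>4J$ and its biases lie in this ball. Segments are active independently, with positive probability. Condition on the set of active segments, all spectra outside them, and the optimizer's randomness. Every answer, and hence the output, is now fixed.

On each active segment, $\Phi$ still takes either sign, with magnitude bounded below, with probability bounded below. These events are independent across segments. So each active segment is independently wrong, by at least a constant, with at least constant probability. Setting the guards to $0$ does not increase $E$, and afterwards the gains from correcting different segments add. Both claims follow. ∎

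## III. Outlook

Below a constant crowding threshold, the trade-off between scope and solution quality in [1] disappears asymptotically. The global optimum can be found in linear expected time and maintained locally, while no fixed scope suffices.

We have not shown that any existing processor lies in this regime. Correlated spectra or strong trajectory-dependent terms, such as the pulse-distortion errors of [2], may violate our hypotheses. Algorithm 1 then remains exact but may be slow. Our runtime constants are also large, and we do not claim a wall-clock advantage at present sizes. The natural next steps are to measure how often cells are rigid on real characterization data, and to narrow the gap between crowding $1/13$ and $1$.
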